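\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\sh}{sh}

\begin{document}

\title[On the $\Sigma$-invariants of subgroups above the commutator]{On the Bieri-Neumann-Strebel-Renz $\Sigma$-invariants of subgroups above the commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a criterion of Kochloukova and Mendon\c{c}a: if $[H,H]\subseteq K\subseteq H$ are groups of type $FP_n$ and $\chi$ is a character of $K$ that vanishes on $[H,H]$, then $\chi$ represents a point of $\Sigma^n(K,\Z)$ exactly when all its extensions to $H$ represent points of $\Sigma^n(H,\Z)$. The same argument proves the homotopical version in every dimension. For $H/K$ infinite cyclic we define a growth rate that is infinite when $[\chi]$ lies in the invariant of $K$, and otherwise specifies an extension outside the invariant of $H$.
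\end{abstract}

\maketitle

\section{Introduction}

The finiteness conditions $F_n$ and $FP_n$ go back to Wall \cite{Wall} and Bieri \cite{Bieribook}. The first asks for a classifying space with finite $n$-skeleton, and the second for a projective resolution of $\Z$ that is finitely generated up to dimension $n$. Bestvina and Brady \cite{B-B} showed that the two differ for $n\geq 2$.

The $\Sigma$-invariants record how these conditions pass to subgroups above the commutator. They originate in the work of Bieri and Strebel on metabelian groups \cite{B-S}, and were extended to all finitely generated groups by Bieri, Neumann and Strebel \cite{B-N-S}. The higher invariants $\Sigma^n(G,\Z)$ and $\Sigma^n(G)$ are due to Bieri and Renz \cite{B-Renz} and to Renz \cite{Renz}. Meier, Meinert and VanWyk computed them for right-angled Artin groups \cite{MMV}, and Kochloukova and Mendon\c{c}a \cite{KM} transferred this computation to the Bestvina-Brady groups by means of the theorem below. Our purpose is to give a simpler proof of it. Throughout, a \emph{character} is a non-zero homomorphism to $\R$.

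\begin{theorem}[{\cite[Thm.~1.1]{KM}}]\label{main}
Suppose that $H$ and $K$ are of type $FP_n$ (resp.\ $F_n$), that $[H,H]\subseteq K\subseteq H$, and that $\chi$ is a character of $K$ vanishing on $[H,H]$. The following are equivalent:
\begin{enumerate}
\item $[\chi]\in\Sigma^n(K,\Z)$ (resp.\ $[\chi]\in\Sigma^n(K)$);
\item every extension $\mu:H\to\R$ of $\chi$ satisfies $[\mu]\in\Sigma^n(H,\Z)$ (resp.\ $[\mu]\in\Sigma^n(H)$).
\end{enumerate}
\end{theorem}

The only earlier proof known to us is the one in \cite{KM}, which consists of four separate arguments. The implication (1)$\Rightarrow$(2) uses Novikov homology and a spectral sequence in the homological case (a method taken further by Kuckuck \cite{Kuckuck}), and Meinert's theorem on HNN extensions in the homotopical case. The difficult implication is (2)$\Rightarrow$(1). Its proof adapts those of \cite[Thm.~B]{B-Renz} and \cite[Satz~C]{Renz}, and also uses these two theorems. A compact family of characters is used to push chains, one point of the support at a time, into a neighbourhood of a half-subspace of $H/[H,H]\otimes\R$. The procedure is then carried out again for edge paths and van Kampen diagrams.

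We avoid this procedure by finding the one extension of $\chi$ that has to be tested. Write $\Sigma(G)$ for $\Sigma^n(G,\Z)$ (resp.\ $\Sigma^n(G)$).

\begin{theorem}\label{cyclic}
In the situation of Theorem \ref{main}, suppose that $n\geq1$ and $H=K\rtimes\langle t\rangle$ with $t$ of infinite order. For $s\in\R$ let $\mu_s$ be the extension of $\chi$ with $\mu_s(t)=-s$. The growth rate $\rho\in\R\cup\{\infty\}$ defined in \eqref{rho} has the following properties:
\begin{enumerate}
\item[(a)] $[\chi]\in\Sigma(K)$ if and only if $\rho=\infty$;
\item[(b)] $[\mu_s]\in\Sigma(H)$ for every $s<\rho$;
\item[(c)] if $\rho<\infty$, then $[\mu_\rho]\notin\Sigma(H)$.
\end{enumerate}
\end{theorem}

Roughly, $\rho$ is the best rate at which maps realizing the powers of $t$ on a complex for $K$ can raise $\chi$. If $[\mu_\rho]$ were in $\Sigma(H)$, we could compose a few maps and beat this rate. The only results of $\Sigma$-theory that we need are the classical criterion for a single character and invariance under finite index.

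The criterion, and the device of iterating the map it provides, come from \cite{B-Renz} and \cite{Renz}. The term ``shift'' is borrowed from Bieri and Geoghegan \cite{B-G}. Reduction to a cyclic quotient is used in \cite[Prop.~8.2]{KM} for the homotopical implication (1)$\Rightarrow$(2). Mapping tori and telescopes are standard tools in finiteness questions, see for instance Ranicki \cite{Ranicki}. The definition of $\rho$ and part (c) are modelled on Gelfand's spectral radius formula.

Section \ref{prelim} collects the preliminaries. In Section \ref{reduction} we deduce Theorem \ref{main} from Theorem \ref{cyclic}, which is proved in Section \ref{proof}.

\section{Preliminaries on the $\Sigma$-invariants}\label{prelim}

Let $S(G)$ be the set of characters of $G$ modulo positive scalars. A class $[\chi]$ lies in $\Sigma^n(G,\Z)$ when $\Z$ is of type $FP_n$ over the monoid ring of $\{g\in G\mid\chi(g)\geq0\}$. The homotopical invariant $\Sigma^n(G)$ is that of \cite{Renz}. It satisfies $\Sigma^1(G)=\Sigma^1(G,\Z)$ and, for $n\geq 2$, the formula $\Sigma^n(G)=\Sigma^2(G)\cap\Sigma^n(G,\Z)$, which \cite{KM} takes as the definition. In dimension $0$ both invariants equal $S(G)$ and Theorem \ref{main} is trivial, so we fix $n\geq1$.

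\subsection{Models}
We use one vocabulary for the two settings. All actions are on the left.

In the \emph{homological setting}, a \emph{$G$-model} $X$ is an exact complex
\[X_n\to\cdots\to X_0\to\Z\to0\]
in which each $X_i$ is a free $\Z G$-module with a chosen finite basis. Its \emph{cells} are the $G$-translates of the basis elements. A \emph{map} is a chain map preserving the augmentation. We say that $f(c)$ \emph{meets} a cell $d$ if $d$ has non-zero coefficient in $f(c)$.

In the \emph{homotopical setting}, a \emph{$G$-model} is an $(n-1)$-connected CW-complex of dimension at most $n$ on which $G$ acts, permuting the cells freely with finitely many orbits. \emph{Cells} are open cells, \emph{maps} are cellular maps, and $f(c)$ \emph{meets} $d$ if $f(c)\cap d\neq\emptyset$.

A group of type $FP_n$ (resp.\ $F_n$) has a model, and a $G$-model is also a model for every subgroup of finite index. If $G\leq G'$, then every $G$-model admits a $G$-map to every $G'$-model. Such a map is built by induction on dimension, since the source is free and the target is exact (resp.\ $(n-1)$-connected).

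We quote two known results, for a group $G$ of type $FP_n$ (resp.\ $F_n$) and a character $\chi$ of $G$.

\begin{theorem}[{\cite[Thm.~9.3]{MMV}, \cite[Cor.~2.7]{Me}}]\label{index}
If $G_0$ has finite index in $G$, then $[\chi]\in\Sigma(G)$ if and only if $[\chi|_{G_0}]\in\Sigma(G_0)$.
\end{theorem}

For the second result, in the homological setting take a $G$-model $X$ in which no basis element is sent to $0$ by the differential or the augmentation. Let $v$ be its Bieri-Renz valuation: $v(x)=0$ for basis elements of dimension $0$, $v(x)=v(\partial x)$ for the other basis elements, $v(gx)=\chi(g)+v(x)$, and $v$ of a chain is the minimum of $v$ over its cells, with $v(0)=\infty$. In the homotopical setting take any $G$-model $X$ and a continuous function $v:X\to\R$ with $v(gx)=\chi(g)+v(x)$.

\begin{theorem}[{\cite[\S4]{B-Renz}, \cite{Renz}}]\label{criterion}
We have $[\chi]\in\Sigma(G)$ if and only if there are a $G$-map $\varphi:X\to X$ and $\varepsilon>0$ such that $v(\varphi(x))\geq v(x)+\varepsilon$ for all chains (resp.\ points) $x$ of $X$.
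\end{theorem}

See also \cite[Thm.~5.3]{Fisher} for the homological case and \cite[\S\S1--2]{FGS} for the homotopical case. In these sources $X$ is the $n$-skeleton of a free resolution (resp.\ of a contractible free $G$-complex). There every $G$-map $X\to X$ extends to the whole complex and is equivariantly homotopic to the identity, so their formulations agree with ours.

\subsection{Shifts}
Let $G\leq H$. A \emph{labelling} of a $G$-model in $H$ is a $G$-equivariant function $c\mapsto|c|$ from its cells to $H$. Labellings exist because $G$ permutes the cells freely. For a map $f$ between complexes whose cells have labels in $H$, and a homomorphism $\nu:H\to\R$, define the \emph{shift}
\[\sh_\nu(f)=\inf\{\nu(|c|^{-1}|d|)\mid f(c)\text{ meets }d\}.\]
If $f'f(c)$ meets $e$, then $f(c)$ meets some cell $d$ such that $f'(d)$ meets $e$. Hence
\begin{equation}\label{add}
\sh_\nu(f'f)\geq\sh_\nu(f)+\sh_\nu(f').
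\end{equation}
If $f$ is a $G$-map defined on a $G$-model, only finitely many elements $|c|^{-1}|d|$ occur, since there are finitely many orbits of cells $c$ and each $f(c)$ meets finitely many cells. In this case $\sh_\nu(f)$ is a real number that depends continuously on $\nu$.

\begin{lemma}\label{shift}
Let $X$ be any $G$-model labelled in $G$, and let $\chi$ be a character of $G$. Then $[\chi]\in\Sigma(G)$ if and only if some $G$-map $X\to X$ has positive $\chi$-shift.
\end{lemma}

\begin{proof}
First let $X$ and $v$ be as in Theorem \ref{criterion}. There is a constant $C$ such that, on each cell $c$, the function $v$ differs from $\chi(|c|)$ by at most $C$. So if a map raises one of these two heights by at least $\varepsilon$, its $N$-th power raises the other by at least $N\varepsilon-2C$. This proves the lemma for such $X$.

The condition does not depend on the labelled model. Indeed, for another one $X'$ choose $G$-maps $i:X'\to X$ and $q:X\to X'$. If $\varphi:X\to X$ has positive shift, then by \eqref{add} so does $q\varphi^Ni$ for large $N$.
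\end{proof}

\section{Reduction to a cyclic quotient: proof of Theorem \ref{main}}\label{reduction}

If $H/K$ is finite, then $\chi$ has exactly one extension to $H$, and Theorem \ref{index} applies. If $H/K$ is infinite cyclic, the extensions of $\chi$ are the characters $\mu_s$. By Theorem \ref{cyclic}, they all represent points of $\Sigma(H)$ if and only if $\rho=\infty$, that is, if and only if $[\chi]\in\Sigma(K)$.

In general we use induction on the number of generators of the finitely generated abelian group $H/K$. Choose $K\leq K'\leq H$ such that $K'/K$ is cyclic and $H/K'$ needs fewer generators than $H/K$. As an extension of $K$ by a cyclic group, $K'$ is of type $FP_n$ (resp.\ $F_n$). Since $\chi$ vanishes on $[K',K']\subseteq[H,H]$, the cyclic case shows that $[\chi]\in\Sigma(K)$ if and only if $[\chi']\in\Sigma(K')$ for every extension $\chi'$ of $\chi$ to $K'$. Each such $\chi'$ vanishes on $[H,H]$. By induction, $[\chi']\in\Sigma(K')$ if and only if $[\mu]\in\Sigma(H)$ for every extension $\mu$ of $\chi'$ to $H$. Combining the two equivalences proves the theorem. \qed

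\section{The proof of Theorem \ref{cyclic}}\label{proof}

Let $\psi:H\to\Z$ be the homomorphism with kernel $K$ and $\psi(t)=1$. Since $\chi$ is invariant under conjugation by $t$, the formula $\mu_s(kt^j)=\chi(k)-js$ defines a character of $H$, and $\mu_s=\mu_0-s\psi$. We abbreviate $\sh_{\mu_s}$ to $\sh_s$ and call $\psi(|c|)$ the \emph{level} of a cell $c$.

\subsection{The growth rate}
Fix a $K$-model $X$ labelled in $K$. The induced complex $\Z H\otimes_{\Z K}X$ (resp.\ $H\times_KX$) is the direct sum (resp.\ disjoint union) of the $K$-models $t^jX$, $j\in\Z$. Label it by $|hc|=h|c|$, so that the cells of $t^jX$ have level $j$.

An \emph{$m$-step} is a $K$-map $f:X\to t^mX$. Such maps exist for every $m\in\Z$. We extend $f$ to an $H$-map of the induced complex by $f(t^jx)=t^jf(x)$, which does not change its shifts. Thus the composite of an $m$-step and an $m'$-step is an $(m+m')$-step. An $m$-step changes all levels by exactly $m$, so
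\begin{equation}\label{slope}
\sh_s(f)=\sh_0(f)-ms.
\end{equation}
Define
\begin{equation}\label{rho}
\rho=\sup\Big\{\frac{\sh_0(f)}{m}\ \Big|\ m\geq1,\ f\text{ is an $m$-step}\Big\}\in\R\cup\{\infty\}.
\end{equation}
By \eqref{slope}, for every $s<\rho$ there is an $m$-step $f$ with $m\geq1$ and $\sh_s(f)>0$.

\subsection{The mapping telescope}
For $m\geq1$ put $H_m=K\rtimes\langle t^m\rangle$, a subgroup of index $m$ in $H$.

\begin{lemma}\label{telescope}
Let $f$ be an $m$-step with $m\geq1$ and $\sh_s(f)>0$. There is an $H_m$-model $T$, labelled in $H_m$, such that
\begin{enumerate}
\item[(i)] some $H_m$-map $T\to T$ has positive $\mu_s$-shift;
\item[(ii)] for every $M\in m\Z$ there are a $K$-subcomplex $T_M\subseteq T$, containing all cells of level less than $M$, and a $K$-map $p_M:T_M\to t^MX$ with $\sh_s(p_M)\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be the sum (resp.\ union) of the $t^jX$ with $j\in m\Z$, and form the mapping telescope of
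\[\cdots\xrightarrow{\ f\ }t^{-m}X\xrightarrow{\ f\ }X\xrightarrow{\ f\ }t^mX\xrightarrow{\ f\ }\cdots.\]
It has two cells $c$ and $c\times I$ for each cell $c$ of $Z$, and we give both the label $|c|$. In the homotopical setting it is $Z\times[0,1]$ with $(x,1)$ identified with $(f(x),0)$, and $I=(0,1)$. In the homological setting its differential extends that of $Z$ by
\[\partial(c\times I)=f(c)-c-(\partial c)\times I.\]
The group $H_m$ permutes the cells freely, with finitely many orbits. Any finite set of cells lies in a finite segment of the telescope. Such a segment is an iterated mapping cylinder, so it is (chain) homotopy equivalent to its last term $t^jX$. Hence the telescope is $(n-1)$-acyclic (resp.\ $(n-1)$-connected), and its $n$-skeleton $T$ is an $H_m$-model.

For (i), extend $f:Z\to Z$ to $T$ by $c\times I\mapsto f(c)\times I$ (resp.\ $(x,\tau)\mapsto(f(x),\tau)$). This is an $H_m$-map with the same shift as $f$.

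For (ii), let $T_M$ consist of $t^MX$ and the cells of $T$ of level less than $M$. Let $p_M$ be the collapse onto $t^MX$. It equals $f^j$ on $t^{M-jm}X$ for $j\geq0$, and on the cylinders it is given by $p_M(c\times I)=0$ (resp.\ $p_M(x,\tau)=p_M(x)$). This is a $K$-map because $p_Mf=p_M$ on the part of $Z$ of level less than $M$. Finally, $\sh_s(f^j)\geq0$ for all $j\geq 0$ by \eqref{add}, so $\sh_s(p_M)\geq0$.
\end{proof}

\subsection{Proof of Theorem \ref{cyclic}}

(a) By Lemma \ref{shift}, $[\chi]\in\Sigma(K)$ if and only if some $0$-step $\varphi$ has $\sh_0(\varphi)>0$. Given such a $\varphi$ and any $1$-step $f$, the $1$-steps $f\varphi^N$ have arbitrarily large $\mu_0$-shift, so $\rho=\infty$.

Conversely, suppose that $\rho=\infty$. Choose any $(-1)$-step $g$, and then an $m$-step $f$ with $m\geq1$ and $\sh_0(f)/m>-\sh_0(g)$. By \eqref{add}, $g^mf$ is a $0$-step with $\sh_0(g^mf)>0$.

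\medskip
(b) Let $s<\rho$, and choose an $m$-step $f$ with $m\geq1$ and $\sh_s(f)>0$. Lemmas \ref{telescope}(i) and \ref{shift} give $[\mu_s|_{H_m}]\in\Sigma(H_m)$. So $[\mu_s]\in\Sigma(H)$ by Theorem \ref{index}.

\medskip
(c) Suppose that $\rho<\infty$ and $[\mu_\rho]\in\Sigma(H)$. Let $Y$ be an $H$-model labelled in $H$. By Lemma \ref{shift} there are an $H$-map $\varphi:Y\to Y$ and $\varepsilon>0$ with $\sh_\rho(\varphi)>\varepsilon$. Choose $L>0$ such that $\varphi$ raises levels by at most $L$, that is, $\sh_{-\psi}(\varphi)\geq-L$. By continuity of the shift we can fix $s$ with
\begin{equation}\label{choice}
s<\rho<s+\varepsilon/L\qquad\text{and}\qquad\sh_s(\varphi)>\varepsilon.
\end{equation}

Since $s<\rho$, there is an $m$-step $f$ with $m\geq1$ and $\sh_s(f)>0$. Let $T$ be as in Lemma \ref{telescope}. Choose a $K$-map $i:X\to Y$ and, viewing $Y$ as an $H_m$-model with the same labels, an $H_m$-map $q:Y\to T$. Choose $C\geq0$ such that both $i$ and $q$ raise levels by at most $C$ and have $\mu_s$-shift at least $-C$.

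For $N\geq1$ let $M$ be the least multiple of $m$ greater than $NL+2C$. The image of $q\varphi^Ni$ meets only cells of level at most $NL+2C$, so it lies in $T_M$. We therefore obtain an $M$-step
\[F:\ X\xrightarrow{\ q\varphi^Ni\ }T_M\xrightarrow{\ p_M\ }t^MX,\]
and $\sh_s(F)\geq N\varepsilon-2C$ by \eqref{add}. For large $N$ this bound is positive, so \eqref{rho} and \eqref{slope} give
\[\rho\ \geq\ \frac{\sh_0(F)}{M}\ =\ s+\frac{\sh_s(F)}{M}\ \geq\ s+\frac{N\varepsilon-2C}{NL+2C+m}.\]
None of $s,\varepsilon,L,C,m$ depends on $N$. Letting $N\to\infty$ we get $\rho\geq s+\varepsilon/L$, which contradicts \eqref{choice}. \qed

\begin{thebibliography}{99}

\bibitem{B-B} M. Bestvina, N. Brady, \emph{Morse theory and finiteness properties of groups}, Invent. Math. 129 (1997), 445--470.

\bibitem{Bieribook} R. Bieri, \emph{Homological dimension of discrete groups}, Queen Mary College Mathematics Notes, London, 1976.

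\bibitem{B-G} R. Bieri, R. Geoghegan, \emph{Connectivity properties of group actions on non-positively curved spaces}, Mem. Amer. Math. Soc. 161 (2003), no. 765.

\bibitem{B-N-S} R. Bieri, W. D. Neumann, R. Strebel, \emph{A geometric invariant of discrete groups}, Invent. Math. 90 (1987), 451--477.

\bibitem{B-Renz} R. Bieri, B. Renz, \emph{Valuations on free resolutions and higher geometric invariants of groups}, Comment. Math. Helv. 63 (1988), 464--497.

\bibitem{B-S} R. Bieri, R. Strebel, \emph{Valuations and finitely presented metabelian groups}, Proc. London Math. Soc. (3) 41 (1980), 439--464.

\bibitem{FGS} M. Farber, R. Geoghegan, D. Sch\"utz, \emph{Closed 1-forms in topology and geometric group theory}, Russian Math. Surveys 65 (2010), 143--172; arXiv:0810.0962.

\bibitem{Fisher} S. P. Fisher, \emph{Improved algebraic fibrings}, Compos. Math. 160 (2024); arXiv:2112.00397.

\bibitem{KM} D. H. Kochloukova, L. Mendon\c{c}a, \emph{On the Bieri-Neumann-Strebel-Renz $\Sigma$-invariants of the Bestvina-Brady groups}, Forum Math. 34 (2022); arXiv:2010.03689. Our numbering follows the arXiv version.

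\bibitem{Kuckuck} B. Kuckuck, \emph{Finiteness properties of fibre products over virtually nilpotent quotients}, arXiv:2609.08911.

\bibitem{MMV} J. Meier, H. Meinert, L. VanWyk, \emph{Higher generation subgroup sets and the $\Sigma$-invariants of graph groups}, Comment. Math. Helv. 73 (1998), 22--44.

\bibitem{Me} H. Meinert, \emph{Actions on 2-complexes and the homotopical invariant $\Sigma^2$ of a group}, J. Pure Appl. Algebra 119 (1997), 297--317.

\bibitem{Ranicki} A. Ranicki, \emph{Finite domination and Novikov rings}, Topology 34 (1995), 619--632.

\bibitem{Renz} B. Renz, \emph{Geometrische Invarianten und Endlichkeitseigenschaften von Gruppen}, Dissertation, Universit\"at Frankfurt am Main, 1988.

\bibitem{Wall} C. T. C. Wall, \emph{Finiteness conditions for CW-complexes}, Ann. of Math. (2) 81 (1965), 56--69.

\end{thebibliography}

\end{document}
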